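# A Short Proof of the Logarithmic Approximation for Triangulation of Minimum Treewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of Amir's theorem that treewidth can be approximated in polynomial time within a factor logarithmic in the optimum. It uses no linear programming, flows or randomness. The algorithm cuts the graph with Dijkstra's method and, if the cut is unbalanced, makes the paths it has just found heavier and tries again. For a graph with $n$ vertices and treewidth less than $k$, it returns a triangulation of clique number at most $240k\lg k+1$ in time $O(n^2k^2\lg^2 n)$. Both bounds are better than the original ones. A separate short argument gives one factor-3 algorithm that meets the guarantees of all three of Amir's constant-factor algorithms.

## 1 INTRODUCTION

A graph has treewidth less than $k$ exactly when edges can be added to it so that it becomes triangulated and has no clique of more than $k$ vertices. The cost of junction-tree inference, and of many other dynamic programs, is exponential in the clique number of the triangulation at hand. Minimizing this number is NP-hard [Arnborg et al., 1987], which motivates approximation.

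The main theorem of [Amir, 2001], Theorem 4.4 there, was the first polynomial-time guarantee with a ratio independent of the number of vertices, $n$. For treewidth less than $k$, it gives clique number at most $2880k\lg k$ in time $O(n^3\lg^4 n\;k^5\lg k)$. (The printed clique bound omits the factor $k$, which appears in the proof.)

In this paper we prove that theorem from first principles, with clique number $240k\lg k+1$ and time $O(n^2k^2\lg^2 n)$. We also obtain clique number $3k$ in time $O(2^{2.76k}n^2k^{3/2})$. This implies Amir's other three results: factor $4$ in time $O(2^{4.38k}n^2k)$, factor $4\frac12$ in time $O(2^{3k}n^2k^{3/2})$, and factor $3\frac23$ in time $O(2^{3.6982k}n^3k^3\lg^4n)$.

Amir's proof runs the recursion of [Robertson and Seymour, 1995] with the separator algorithm of [Leighton and Rao, 1999] and the multicommodity flow algorithm of [Leighton et al., 1995]. The simplest alternative that we know keeps the recursion, solves a linear program for a fractional separator, and rounds it by region growing (see [Even et al., 1999], and [Bansal et al., 2017] for vertex separators).

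We keep the recursion and region growing, and remove the linear program. There is no relaxation to formulate or solve, and no need to prove that small regions are balanced. All of this is replaced by one update rule and two inequalities (Lemma 3.3). The rule is not a flow solver in disguise: we never construct a flow or a feasible fractional separator.

The ingredients have precedents. The differential analysis of region growing is from [Garg et al., 1996]. Multiplicative updates along shortest paths are standard in flow algorithms [Garg and Könemann, 2007], and stopping such updates when a cut appears is used in [Arora and Kale, 2007]. [Chen et al., 2022] combine them with ball growing to find edge cuts, using an embedded expander and losing more than one logarithm. The closest algorithm is that of [Bonnet et al., 2026] for minor-free graphs, developed further in [Le and Spalding-Jamieson, 2026]. It alternates a low-diameter decomposition with reweighting by subtree sizes in a shortest-path tree, and we borrow that pattern. Those papers bound the number of rounds by constructing a minor. We instead compare the weight of an unknown small separator with the total weight, as [Clarkson, 1995] and [Brönnimann and Goodrich, 1995] do for bases and hitting sets.

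Our aim is simplicity. Semidefinite programming gives the better ratio $O(\sqrt{\lg k})$ [Feige et al., 2008], and factor 2 is possible in time $2^{O(k)}n$ [Korhonen, 2021].

Section 2 fixes notation and proves two standard facts. Section 3 proves the main theorem. Section 4, which is independent of Section 3, treats constant factors.

## 2 TREEWIDTH

Throughout, $G(V,E)$ has $n$ vertices and $m$ edges, and $\lg$ is the logarithm to base 2. For $C\subseteq V$, $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. For vertex weights $x$ and a set or path $P$, $x(P)$ is the total weight of the vertices of $P$. Arithmetic on $O(\lg n)$-bit integers takes unit time.

**Definition 2.1** *A* tree decomposition *of $G$ is a tree with a* bag *$Z_t\subseteq V$ at each node $t$, such that each edge of $G$ has both ends in some bag, and the nodes whose bags contain any given vertex form a nonempty subtree. The* treewidth *of $G$ is less than $k$ if there is such a decomposition with at most $k$ vertices in each bag.*

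It follows that the nodes whose bags meet a given connected subgraph also form a subtree. Making each bag a clique yields a triangulation (a chordal supergraph) of $G$ whose clique number is the largest bag size. We therefore work with decompositions.

**Definition 2.2** *A set $X\subseteq V$ is an* $\alpha$-separator *of $W\subseteq V$ if no component of $G-X$ contains more than $\alpha|W|$ vertices of $W$.*

**Lemma 2.3 (cf. [Robertson and Seymour, 1986])** *If $G$ has treewidth less than $k$, then (a) every nonempty $W\subseteq V$ has a $\frac12$-separator of size at most $k$, and (b) $m\le kn$.*

PROOF Root a decomposition with bags of size at most $k$.

(a) Take a deepest node $t$ such that the bags at and below $t$ together contain more than half of $W$. A component of $G-Z_t$ either avoids all these bags or appears only in the subtree of one child of $t$. In both cases it contains at most half of $W$.

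(b) Take a vertex whose topmost bag is as deep as possible. That bag contains all its neighbors, so its degree is less than $k$. Delete it and use induction. ∎

Both of our algorithms first reject the input if $m>kn$, so we assume $m\le kn$.

## 3 USING SHORTEST PATHS

A graph of treewidth less than 1 has no edges, so let $k\ge2$. Put $s=\lfloor 60k\lg k\rfloor$. This choice ensures that

$$\frac{2+\ln s}{s}\le\frac1{8k}. \tag{1}$$

Indeed, with $L=\lg k\ge1$ we have $\ln L\le L-1$, so $2+\ln s\le 1+\ln 60+(1+\ln2)L\le 7L$, while $s\ge 56kL$.

### 3.1 REGION GROWING

Procedure *carve* (Figure 1) grows a Dijkstra tree $B$ with frontier $F$. It stops when the weight reached is enough to pay one unit for each frontier vertex.

---

PROCEDURE carve($y$)

$y$ assigns positive weights to the vertices, with $y(V)=s$.

1. Set $H\leftarrow G$ and $X\leftarrow\emptyset$.
2. While $H$ has a vertex $r$, do

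   (a) Set $B\leftarrow\emptyset$ and $F\leftarrow\{r\}$. Let $P_r$ be the one-vertex path $r$.

   (b) While $|F|>y(B\cup F)$: move from $F$ to $B$ a vertex $v$ with least $y(P_v)$; for each neighbor $w$ of $v$ in $H$ outside $B\cup F$, put $w$ in $F$ and let $P_w$ be $P_v$ followed by $w$.

   (c) Add $F$ to $X$, and delete $B\cup F$ from $H$.
3. Return $X$ and the paths $P_v$ for $v\notin X$.

---

Figure 1: Cut $G$ into components of small radius.

**Lemma 3.1** *Procedure carve returns a set $X$ of size at most $s$, in time $O(m+n\lg n)$. In each component of $G-X$, the paths $P_v$ start at a common vertex and satisfy $y(P_v)\le1+\ln s$.*

PROOF Step (c) adds at most $y(B\cup F)$ vertices to $X$, and the deleted sets are disjoint. Hence $|X|\le y(V)=s$. Each $B$ is connected and its neighbors in $H$ lie in $F$, so the nonempty final sets $B$ are the components of $G-X$. The time bound follows by keeping $F$ in a heap and storing paths by parent pointers.

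To bound the paths, follow one execution of step (b) on a clock. Let $r$ enter $F$ at time 0, and let $v$ move to $B$ at time $y(P_v)$. Since we always select the lightest path, these times never decrease. Let $\tau$ be the time of the last move. A vertex $w$ enters $F$ at time $y(P_w)-y(w)$, so it spends at most $y(w)$ time there. Thus $f(t)$, the total time that vertices have spent in $F$ up to time $t\le\tau$, satisfies

$$f(t)\le y(B\cup F)\le s,$$

where $B,F$ are the sets at time $t$. The function $f$ is continuous, with slope $|F|$ between moves. Before time $\tau$ the test in step (b) holds, so this slope is at least $\max\{1,f(t)\}$. If $\tau>1$, then $f(1)\ge1$ and $s\ge f(\tau)\ge e^{\tau-1}$. Therefore $\tau\le1+\ln s$. ∎

### 3.2 FACTOR-$O(\lg k)$ APPROXIMATION ALGORITHM

Procedure *decompose* (Figure 2) is the recursion of [Robertson and Seymour, 1995]. Separators and neighborhoods are always taken in the whole graph $G$.

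---

PROCEDURE decompose($C$)

$C\subseteq V$ is nonempty, with $|N(C)|\le3s$.

1. If $|C\cup N(C)|\le3s$, return the single bag $C\cup N(C)$.
2. Extend $N(C)$ by vertices of $C$ to a set $W$ of size $3s+1$.
3. Call separate($W$) (Figure 3) for a $\frac23$-separator $X$ of $W$ with $|X|\le s$. If it fails, report "*treewidth at least $k$*" and halt.
4. Set $Z\leftarrow W\cup(X\cap C)$. Return a root with bag $Z$, joined to the root of decompose($D$) for each component $D$ of $G[C\setminus Z]$.

---

Figure 2: Build a tree decomposition from separators.

**Lemma 3.2** *Procedure decompose($C$) makes at most $|C|$ calls to decompose, counting itself. Unless step 3 fails, it returns a tree decomposition of $G[C\cup N(C)]$ with bags of size at most $4s+1$ and with $N(C)$ in the root bag.*

PROOF We use induction on $|C|$; step 1 is clear. In step 4, $|Z|\le4s+1$ and $N(D)\subseteq Z$. Each $D$ lies in a component $K$ of $G-X$, so $N(D)\subseteq X\cup(W\cap K)$. Hence $|N(D)|\le s+2s$, and the recursive calls are legal. Since $W$ meets $C$, the sets $D$ have total size less than $|C|$. This bounds the number of calls.

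Every vertex and edge of $G[C\cup N(C)]$ lies within $Z$ or within some $D\cup N(D)$. The subtree built for $D$ shares only vertices of $N(D)$ with the other bags, and these lie both in its root bag and in $Z$. Thus the result is a tree decomposition. ∎

It remains to find the separator. If carve leaves most of $W$ in one component, it also gives us light paths from one vertex to most of $W$. Raising the weights on these paths adds little to the total. However, every $\frac12$-separator of $W$ meets many of them, so a small one gains weight too quickly for this to continue.

---

PROCEDURE separate($W$)

$W\subseteq V$, with $|W|=3s+1$.

1. Set $x(v)\leftarrow s$ for all $v\in V$.
2. Repeat $\lceil35k\ln n\rceil$ times:

   (a) Run carve with $y(v)=s\,x(v)/x(V)$. If $X$ is a $\frac23$-separator of $W$, return $X$.

   (b) Let $B$ be the component of $G-X$ with $|W\cap B|>\frac23|W|$. For all $v\in V$, set
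   $$p(v)\leftarrow\frac{|\{w\in W\cap B: v\in P_w\}|}{|W|},\qquad x(v)\leftarrow\big\lceil(1+p(v))\,x(v)\big\rceil .$$
3. Return "*failure*".

---

Figure 3: Reweight until the cut is balanced.

**Lemma 3.3** *Procedure separate($W$) returns a $\frac23$-separator of $W$ of size at most $s$, or fails. It does not fail if $G$ has treewidth less than $k$. It takes time $O(k\lg n\,(m+n\lg n))$.*

PROOF The size bound is in Lemma 3.1. Consider one update in step 2(b). Before rounding, it increases $x(V)$ by

$$\sum_{v\in V}p(v)x(v)=\frac1{|W|}\sum_{w\in W\cap B}x(P_w)\le\frac{1+\ln s}{s}\,x(V). \tag{2}$$

Rounding adds at most $n\le x(V)/s$. By (1), $x(V)$ grows by a factor of at most $e^{1/(8k)}$.

Suppose that the treewidth is less than $k$, and fix a $\frac12$-separator $S$ of $W$ with $|S|\le k$ (Lemma 2.3). There are more than $\frac23|W|$ paths $P_w$ with $w\in W\cap B$, and they share a vertex. Those that avoid $S$ lie in one component of $G-S$, so they number at most $\frac12|W|$. Thus more than $\frac16|W|$ of the paths meet $S$, and

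$$\prod_{v\in S}(1+p(v))\ge1+\sum_{v\in S}p(v)>\frac76. \tag{3}$$

Consequently, each update multiplies

$$\Psi=\prod_{v\in S}\frac{x(v)}{x(V)}$$

by more than $\frac76e^{-1/8}>e^{1/35}$. Initially $\Psi\ge n^{-k}$, so $\lceil35k\ln n\rceil$ updates would give $\Psi>1$. This is impossible, and the procedure returns in step 2(a).

Each round costs one call to carve and $O(n)$ further operations, since the values $p(v)$ are subtree sums in the tree of paths. On every input, the growth bound above and $s<n$ give $x(V)=O(sn\cdot n^{35/8})=O(n^7)$. After clearing denominators, all computations are therefore on $O(\lg n)$-bit integers. ∎

**Theorem 3.4** *Given $G$ and an integer $k\ge2$, a deterministic algorithm either reports correctly that the treewidth of $G$ is at least $k$, or finds a triangulation of $G$ of clique number at most $240k\lg k+1$. It takes time $O(n^2k^2\lg^2n)$.*

PROOF Run decompose($V$) and make each bag a clique. Lemmas 3.2 and 3.3 give correctness and clique number at most $4s+1$. There are at most $n$ calls, each taking time $O(k\lg n\,(kn+n\lg n))$. Filling the bags takes time $O(n^2s)$ when $s<n$, and otherwise there is just one bag. ∎

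If $k$ is not given, try $k=2,4,8,\dots$ in turn. For a graph of treewidth $t\ge1$, the first success has $k\le2t$. The approximation factor is then $O(\lg 2t)$, and the time bounds form a geometric series.

## 4 USING DISJOINT PATHS

For constant factors we improve a decomposition by splitting its large bags. The operation comes from the proof in [Bellenbaum and Diestel, 2002] of the theorem of [Thomas, 1990] on lean decompositions. [Korhonen, 2021] introduced it to treewidth approximation and noted that it yields factor 3 in time $2^{O(k)}n^{O(1)}$. We add two counts, of the cuts tested and of the splits performed, which bring the time below all three of Amir's bounds. In this section $k\ge1$.

### 4.1 MINIMUM CUTS

An *$(A,B)$-cut* is a set of vertices that meets every path from $A$ to $B$. It may contain vertices of $A\cup B$. We use Menger's theorem in its augmenting-path form [Ford and Fulkerson, 1962]: in time $O(k(n+m))$ one can decide whether an $(A,B)$-cut of size at most $k$ exists and, if so, find a minimum one, $X$, together with $|X|$ vertex-disjoint paths from $A$ to $B$.

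Let $W$ be a list of $3k+1$ distinct vertices. A *test pair* $(A,B)$ consists of a set $A$ of $k+1$ vertices of $W$ and the set $B$ of the first $k+1$ vertices of $W\setminus A$.

**Lemma 4.1** *If $G$ has treewidth less than $k$, then some test pair has a cut of size at most $k$.*

PROOF Let $S$ be a $\frac12$-separator of $W$ with $|S|\le k$. Divide $W$ into classes by the components of $G-S$, putting each vertex of $W\cap S$ in a class of its own. Every class has at most $2k$ vertices. Some union of classes has between $k+1$ and $2k$ vertices: take one class larger than $k$ if there is one, and otherwise add classes until the total exceeds $k$. Color this union red and the rest of $W$ blue. Each color occurs at least $k+1$ times, and $S$ meets every red–blue path.

Read $W$ in order until both colors have occurred at least $k+1$ times. Let $A$ be the $k+1$ vertices read that have the color of the last one. The other vertices read have the opposite color and include $B$. Thus $S$ is an $(A,B)$-cut. ∎

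### 4.2 FACTOR-3 APPROXIMATION ALGORITHM

Procedure *refine* (Figure 4) repeatedly lowers the *excess* of a decomposition, defined as $\sum_t\max\{0,|Z_t|-3k\}$.

---

PROCEDURE refine($G,k$)

1. Start with the single bag $V$.
2. While some bag $Z_r$ has more than $3k$ vertices, do

   (a) List $3k+1$ vertices of $Z_r$, and find a test pair with a cut of size at most $k$. If there is none, report "*treewidth at least $k$*" and halt.

   (b) Split the decomposition as in Lemma 4.2.

   (c) Root the tree. Merge into its parent every node whose bag is contained in the parent's bag.
3. Make each bag a clique.

---

Figure 4: Split bags until none has more than $3k$ vertices.

**Lemma 4.2** *Suppose that a bag $Z_r$ of size greater than $3k$ contains sets $A,B$, each of size $k+1$, with a minimum $(A,B)$-cut $X$ of size at most $k$. Then $G$ has a decomposition of smaller excess. Given $X$ and the disjoint paths, it can be built in time linear in the size of the old decomposition.*

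PROOF Let $V_1$ be the union of the components of $G-X$ that meet $A$, and let $V_2=V\setminus(V_1\cup X)$. Each of the $|X|$ disjoint paths contains exactly one vertex $v\in X$. Divide it into a path $Q_v^1\subseteq V_1\cup\{v\}$ from $A$ to $v$ and a path $Q_v^2\subseteq V_2\cup\{v\}$ from $v$ to $B$. For $\{i,j\}=\{1,2\}$, put

$$Z_t^i=(Z_t\cap V_i)\cup\{v\in X: Q_v^j\text{ meets }Z_t\}.$$

Since $Q_v^j$ is connected and contains $v$, the bags $Z_t^i$ form a tree decomposition of $G[V_i\cup X]$. Also, $X\subseteq Z_r^i$. Joining the two copies of the tree by an edge between the copies of $r$ gives a tree decomposition of $G$.

The paths $Q_v^j$ are disjoint and avoid $V_i$, so $|Z_t^i|\le|Z_t|$. At $r$ this is strict, because intersecting with $V_i$ removes all $k+1$ vertices of $A$ or of $B$, and at most $k$ vertices are added.

If at most one copy of $Z_t$ is larger than $3k$, the contribution of $t$ to the excess therefore does not rise, and for $t=r$ it falls. If both copies are larger than $3k$, it falls as well, since

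$$|Z_t^1|+|Z_t^2|-6k\le|Z_t|+2|X|-6k<|Z_t|-3k.$$

Finally, each copy is obtained by renaming the vertices of $Q_v^j$ as $v$, and discarding duplicates and the remaining vertices of $V_j$. This takes linear time. ∎

**Theorem 4.3** *Procedure refine($G,k$) either reports correctly that the treewidth of $G$ is at least $k$, or finds a triangulation of $G$ of clique number at most $3k$. It takes time $O\big((\tfrac{27}{4})^kn^2k^{3/2}\big)$, which is $O(2^{2.76k}n^2k^{3/2})$.*

PROOF Lemma 4.1 justifies the report. The excess starts below $n$, falls in step (b), and does not rise in step (c). Thus there are at most $n$ iterations.

After step (c), every non-root node is the topmost node of some vertex, so there are at most $n+1$ nodes. Their bags have total size at most $3k(n+1)+n$. Hence steps (b) and (c) take time $O(kn)$, and step 3 takes time $O(k^2n)$. By Stirling's formula, step (a) examines $\binom{3k+1}{k+1}=O\big((\tfrac{27}4)^k/\sqrt k\big)$ pairs, each in time $O(k^2n)$. ∎

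## 5 CONCLUSIONS

We proved the factor-$O(\lg k)$ approximation for treewidth using only Dijkstra searches and a multiplicative update. The logarithm in the ratio enters once, as the radius $1+\ln s$ of a region, and inequalities (2) and (3) do the work previously done by a linear program or a flow algorithm. The three constant-factor guarantees follow from a single splitting procedure. We have not optimized the constants or evaluated the algorithms experimentally.
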